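\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\ol}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Genus $g$ Cantor sets from two similarities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct two similarities of $\R^3$ whose attractor is a Cantor set of genus $2$ with local genus $2$ at every point. This answers a question of Fletcher and Stoertz, whose example uses $32$ similarities. Two similarities also suffice to produce a Cantor set of any genus $g\geq 2$. Finally, we show that the sets of local genera of strongly separated self-similar Cantor sets are exactly the non-empty finite sets of non-negative integers.
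\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cantor sets and their genus}

Every Cantor set in $\R^3$ is the intersection of a nested sequence of finite disjoint unions of handlebodies \cite{Ar}. For the ternary Cantor set one can use balls, whereas Antoine's necklace \cite{An} requires solid tori. \v{Z}eljko \cite{Z1} defined the \emph{genus} of a Cantor set to be the least genus of handlebodies that will do, and the \emph{local genus} at a point to be the least genus needed for the handlebodies containing that point. He gave examples of every genus, in which the high genus is concentrated at one point. Earlier, Babich \cite{Babich} had found a Cantor set that cannot be defined by tori, and later Garity and Repov\v{s} \cite{GR} prescribed the local genus on a countable dense set.

\subsection{Self-similar examples}

A set is \emph{geometrically self-similar} if it is the attractor $X=\bigcup_j\varphi_j(X)$ of finitely many contracting similarities $\varphi_j$. It is \emph{strongly separated} if the sets $\varphi_j(X)$ are pairwise disjoint. Antoine's necklace can be made self-similar, and with round tori in a regular chain this takes $20$ maps \cite{Z2}.

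Fletcher and Stoertz \cite{FS} constructed a self-similar Cantor set whose local genus is $2$ everywhere. They use $32$ maps. They suggest that this is close to the least possible number in genus $2$, and ask what that number is. Fletcher, Stoertz and Vellis \cite{FSV} then obtained constant local genus $g$ for every $g\ge1$, using a number of maps that grows with $g$. They also gave an example in which the local genera $0$ and $g$ both occur.

\subsection{The main results}

The answer to the question in \cite{FS} is two.

\begin{theorem}\label{thm:two}
There are two sense-preserving contracting similarities of $\R^3$ whose attractor is a Cantor set of genus $2$, with local genus $2$ at every point.
\end{theorem}

This is optimal, because the attractor of one contraction is a point. Raising the genus does not require more maps.

\begin{theorem}\label{thm:g}
For every $g\geq 2$ there are two sense-preserving contracting similarities of $\R^3$ whose attractor is a Cantor set of genus exactly $g$.
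\end{theorem}

We know of no earlier wild Cantor set generated by two similarities. We do not claim that the local genus in Theorem \ref{thm:g} is constant when $g\geq3$. If the number of maps is unrestricted, however, we can say exactly which local genera can occur together.

\begin{theorem}\label{thm:sets}
A set $S$ is the set of local genera of a strongly separated self-similar Cantor set in $\R^3$ if and only if $S$ is a non-empty finite set of non-negative integers.
\end{theorem}

The case $S=\{g\}$ is the self-similar example of \cite{FSV}. That paper asks whether every finite set arises from a Cantor Julia set of a uniformly quasiregular map. Theorem \ref{thm:sets} settles the corresponding question for self-similar sets. We do not construct quasiregular maps here.

\subsection{Idea of the construction}

Take $g=2$. One of our two maps, $f$, fixes $0$ and contracts very slightly. The other, $h$, contracts strongly. The attractor consists of $0$ and the copies $X_k=f^kh(X)$, $k\ge0$. These form two chains, one for even $k$ and one for odd $k$, which run side by side and meet at $0$. Thus $X$ is shaped like a long hairpin whose two tips are $X_0$ and $X_1$.

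A hairpin is not a closed loop, so it cannot link anything by itself. We arrange that both tips of the hairpin $X_k$ are hooked onto $X_{k+2}$. This joins $X_k$ to $X_{k+2}$, and at the same time closes $X_k$ into a loop. By self-similarity the tips are closed loops too, which is what allows them to hook.

Several ingredients come from earlier work. Forcing high genus by letting several chains converge to one point is \v{Z}eljko's idea \cite{Z1}. Joining linked pieces by paths that miss a given surface, and then working up through the levels, follows \cite[Section 5]{FS} and \cite[Section 4]{FSV}. The use of many independent linkings to bound the genus, and the interlocking upright ladders in Section \ref{sec:sets}, come from \cite{FSV}.

Section \ref{sec:prelim} contains definitions and two topological lemmas. The two similarities are constructed in Section \ref{sec:con}. Theorems \ref{thm:two} and \ref{thm:g} are proved in Section \ref{sec:genus}, and Theorem \ref{thm:sets} in Section \ref{sec:sets}.

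\section{Preliminaries}\label{sec:prelim}

\subsection{Cantor sets}

\begin{definition}[\cite{Z1}]
A \emph{defining sequence} for a Cantor set $X\subset\R^3$ is a sequence $(M_n)$ of finite disjoint unions of polyhedral handlebodies with $M_{n+1}\subset\interior M_n$ and $\bigcap M_n=X$. The \emph{genus} of $X$ is the infimum, over all defining sequences, of the supremum of the genera of the components of the $M_n$. The \emph{local genus} at $x\in X$ is defined in the same way, using only the components that contain $x$.
\end{definition}

The genus is at least as large as each local genus. If the local genus at $x$ is less than $g$, then $x$ lies in arbitrarily small handlebodies of genus less than $g$ whose boundaries miss $X$.

\subsection{Handlebodies}

\begin{lemma}\label{lem:nerve}
Let $H\subset\R^3$ be the union of finitely many compact convex sets. Suppose that their intersection graph is connected, has no triangles, and has first Betti number $g\geq1$. Then every neighborhood of $H$ contains a polyhedral handlebody of genus $g$ with $H$ in its interior.
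\end{lemma}

\begin{proof}
Enlarge the convex sets slightly to polytopes with the same intersection graph, and let $N$ be a regular neighborhood of their union. By the nerve theorem, $N$ is homotopy equivalent to the graph. By Alexander duality $\R^3\setminus N$ is connected, so $N$ is irreducible by Alexander's theorem. A compact orientable irreducible $3$-manifold with non-trivial free fundamental group is a handlebody \cite[Theorem 5.2]{Hempel}.
\end{proof}

\subsection{Surfaces and linking numbers}

Throughout, $F$ denotes a closed connected polyhedral surface in $\R^3$. Its \emph{sides} are the two components of $\R^3\setminus F$, and the first Betti number of each side is the genus of $F$. The genus of an open subset $P\subset F$ is half the rank of the intersection form on $H_1(P)$. We call $P$ \emph{planar} if its genus is $0$. The genera of disjoint open subsets add up to at most the genus of $F$.

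If $W\subset\R^3$ is a simply connected domain, then each component of $F\cap W$ separates $W$ into two parts. Hence the graph recording how these components divide $W$ is a tree.

\begin{lemma}\label{lem:link}
Let $W$ be a simply connected domain and let $P$ be a union of components of $F\cap W$. Suppose that loops $\alpha_1,\dots,\alpha_r$ lie in one component of $W\setminus P$, that loops $\beta_1,\dots,\beta_r$ lie in another, and that the matrix $(\lk(\alpha_i,\beta_j))$ is non-singular. Then $P$ has genus at least $r$.
\end{lemma}

\begin{proof}
Some component $P_0$ of $P$ divides $W$ into a part $W^-$ containing the $\alpha_i$ and a part $W^+$ containing the $\beta_j$. For a cycle $c$ in $P_0$, let $c^\pm$ be its push-offs into $W^\pm$. Up to a fixed sign,
\[c\cdot c'=\lk(c^-,c'^{+})-\lk(c^+,c'^{-}).\]
Intersect $P_0$ with a $2$-chain in $W$ bounded by $\alpha_i$. This gives a cycle $a_i$ such that $a_i^-$ is homologous to $\alpha_i$ in $W^-$, while $a_i^+$ bounds in $W^+$. In the same way we get $b_j$ such that $b_j^+$ is homologous to $\beta_j$ in $W^+$, while $b_j^-$ bounds in $W^-$. Then $a_i\cdot a_j=0$ and $a_i\cdot b_j=\lk(\alpha_i,\beta_j)$. So the intersection matrix of these $2r$ cycles is non-singular.
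\end{proof}

\section{Construction of the Cantor set}\label{sec:con}

Fix $g\geq2$. We first list the properties that the two maps should have, and then find maps that have them.

\subsection{Chains of hairpins}\label{sec:adm}

Let $f,h$ be invertible affine maps of $\R^3$ with $f(0)=0$. Let $C$ be a bounded open convex set with $0\in C$ and $f(\ol C)\cup h(\ol C)\subset C$. For $k\geq0$ put
\[\psi_k=f^kh,\qquad C_k=\psi_k(C),\qquad \Sigma=\{0\}\cup\bigcup_{k\geq0}\ol{C_k},\qquad \sigma=h^{-1}f^gh.\]
The set $\Sigma$ is compact. Since $\psi_{k+g}=\psi_k\sigma$, the map $\sigma$ describes the position of $C_{k+g}$ as seen from $C_k$. Consider the following conditions.

\begin{enumerate}[({A}1)]
\item $C_0$ meets $C_g$, and $\ol{C_0}$ is disjoint from $\ol{C_1},\dots,\ol{C_{g-1}}$ and from $f^{g+1}(\ol C)$.
\item $\sigma(C)$ meets $C_0$ and $C_1$, and $\sigma(\ol C)$ is disjoint from $f^2(\Sigma)$.
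\item $\sigma(\Sigma)$ is disjoint from $\psi_0(\Sigma)$ and $\psi_1(\Sigma)$.
\item For $i\in\{0,1\}$ and $j\leq3$, we have $\sigma(\ol C)\cap\psi_i(\ol{C_j})=\emptyset$ and $\ol C\cap\sigma(\ol{C_j})=\emptyset$.
\end{enumerate}

By (A1), $\ol{C_j}$ meets $\ol{C_k}$ exactly when $|j-k|\in\{0,g\}$, so the sets $C_k$ form $g$ disjoint chains. Fix $p\in C_0\cap C_g$. For $0\le i<g$, the $i$th \emph{spine} is the polygonal path through $f^i(p),f^{i+g}(p),f^{i+2g}(p),\dots$. It lies in $C_{i+g}\cup C_{i+2g}\cup\cdots$ and converges to $0$.

A \emph{word} is a finite sequence of non-negative integers. For $v=k_1\cdots k_n$ write
\[\psi_v=\psi_{k_1}\cdots\psi_{k_n},\qquad C_v=\psi_v(C),\qquad a_v=\psi_v(0)\in C_v.\]
If $v=uk$ has last letter $k$, its \emph{successor} is $v^+=u(k+g)$. Define
\[T_v=C_v\cup C_{v^+}\cup C_{v^{++}}\cup\cdots,\qquad W_{v,i}=T_{vi}\cup T_{v^+}\quad(i=0,1),\]
and $L_v=\{a_v\}\cup W_{v,0}\cup W_{v,1}$. By (A1) and (A2), the sets $T_v$ and $W_{v,i}$ are chains of open convex sets in which only neighbors meet, so they are contractible. Note that $T_{vi}\subset C_v$ and $L_v\subset T_v$.

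A \emph{$(v,i)$-path} is a path from $a_v$ to $a_{v^+}$ that starts out along the image under $\psi_v$ of the $i$th spine and, apart from its initial point, lies in $W_{v,i}$. A \emph{$v$-loop} is a $(v,0)$-path followed by the reverse of a $(v,1)$-path. Any two $v$-loops are homotopic in $L_v$ with $a_{v^+}$ fixed, and there is a $v$-loop contained in $C_v\cup C_{v^+}$.

We have $L_{vi}\subset\psi_v(\psi_i\Sigma\cup f^2\Sigma)$ and $L_{v^+}\subset\psi_v(\sigma\Sigma)\cup T_{v^{++}}$. Hence (A1)--(A3) give
\[L_{vi}\cap L_{v^+}=\emptyset\qquad(i=0,1).\]
The last condition says that both tips of $C_v$ are hooked onto its successor.

\begin{enumerate}[({A}1)]
\setcounter{enumi}{4}
\item For $i\in\{0,1\}$, a $vi$-loop and a $v^+$-loop have non-zero linking number.
\end{enumerate}

This does not depend on the choice of loops. It does not depend on $v$ either, since $\psi_uf^k$ carries the configuration for the word $0$ to the one for $uk$.

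\begin{definition}
The triple $(f,h,C)$ is \emph{admissible} if (A1)--(A5) hold.
\end{definition}

Admissibility is preserved by linear changes of coordinates. It is also preserved by small perturbations of $h$, because the compact sets and the loops involved vary continuously with $h$.

\begin{proposition}\label{prop:exist}
There is an admissible triple in which $f$ and $h$ are sense-preserving similarities.
\end{proposition}

\subsection{Towers}\label{sec:towers}

Write points of $\R^3$ as $(z,\zeta)\in\R\times\C$, call $z$ the \emph{height}, and let $\omega=\exp(\pi\sqrt{-1}/g)$. For $k\in\Z$, let $S_k$ be the segment from $(-k/g,\omega^k)$ to $(-k/g-1,-\omega^k)$. The \emph{standard tower} is the union of the $S_k$, which we call its \emph{edges}. Its $j$th \emph{strand} is the union of the $S_k$ with $k\equiv j\pmod g$. This is a zigzag in the plane $\R\times\omega^j\R$, and is the graph of a $2$-Lipschitz function of $z$ of period $2$.

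The $g$ planes meet only along the $z$-axis, and $S_k$ crosses that axis at height $-k/g-1/2$. So the strands are disjoint, and \emph{edges of different strands span skew lines}.

Given $d>0$, put
\[d_0=d+\tfrac1{3g},\quad d_1=d,\quad s_0=\tfrac12+\tfrac2{3g},\quad s_1=\tfrac12,\quad \kappa_i=4+2\omega^i\quad(i=0,1).\]
Let $A^i$ and $B^i$ be arbitrary translates of the images of the standard tower under the respective maps
\begin{equation}\label{eq:AB}
(z,\zeta)\mapsto s_i(-z,-\kappa_iz-\omega^i\bar\zeta)\qquad\text{and}\qquad(z,\zeta)\mapsto d_i(z,-\zeta).
\end{equation}
The strands of $A^i$ stay within horizontal distance $1$ of a line of slope $\kappa_i$, and their slopes are within $2$ of $\kappa_i$. The strands of $B^i$ have slopes of modulus $2$ and period $2d_i$. Note that $|\kappa_i|>4$.

Truncate strands $0$ and $1$ of a tower to a slab $|z|\leq R$, and join their ends by two horizontal segments to form a closed polygon. Whenever strands $0$ and $1$ of $A^i$ miss those of $B^i$, let $\ell(A^i,B^i)$ be the linking number of the two polygons for large $R$.

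\begin{lemma}\label{lem:towers}
Let $d$ be a sufficiently large irrational number. Whichever translates $A^i,B^i$ were chosen, there is $x\in\R\times\C$ such that, for both $i=0$ and $i=1$, the towers $A^i$ and $B^i+x$ are disjoint and $\ell(A^i,B^i+x)\neq0$.
\end{lemma}

\begin{proof}
Write $x=(t,e)$. Fix $i$ for now, and denote the strands of $A^i$ and $B^i$ by $A_j$ and $B_j$. Let $\phi=\arg\kappa_i$, so that $0\leq\phi<\pi/(2g)$. Let $\xi(\zeta)$ and $\eta(\zeta)$ be the real and imaginary parts of $\zeta\bar\kappa_i/|\kappa_i|$.

Since $|\kappa_i|>4$, the strands $A_j$ and $B_k+x$ cross exactly once in the projection $(z,\zeta)\mapsto(z,\xi(\zeta))$, always in the same direction. Let $y_{jk}(x)$ be the value of $\eta$ on $A_j$ minus its value on $B_k+x$ at this crossing. This is a continuous function of $x$, which vanishes exactly when the two strands meet. Counting crossings,
\[\ell(A^i,B^i+x)=\pm\tfrac12\sum_{j,k\in\{0,1\}}(-1)^{j+k}\sgn y_{jk}(x).\]

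On $A^i$ the function $\eta$ is within $1$ of a constant $\eta_A$. Let the axis of $B^i$ be $\zeta=c$. On $B_0+x$ and $B_1+x$, the function $\eta$ oscillates about $\eta(c+e)$ with amplitudes $d_i\sin\phi$ and $d_i\sin(\pi/g-\phi)$ respectively. The second amplitude is the larger. So for large $d$ the strip
\[\Omega_i=\{e\in\C: d_i\sin\phi+4<\eta_A-\eta(c+e)<d_i\sin(\pi/g-\phi)-4\}\]
is non-empty. For $e\in\Omega_i$ we have $y_{00},y_{10}>0$. Hence $\ell\neq0$ as soon as $y_{01}y_{11}<0$.

Suppose that $e\in\Omega_i$ and that $B_1+x$ meets both $A_0$ and $A_1$, at heights $z$ and $z'$. Then $|\kappa_i||z-z'|\leq2+2|z-z'|$, so $|z-z'|<1$. By the choice of $\Omega_i$, both points have horizontal distance at least $3$, and so vertical distance at least $3/2$, from the vertices of $B_1+x$. They therefore lie on the same edge. Now fix an edge of each of $A_0$, $A_1$ and $B_1$. The translations that make the third line meet the first form a plane, as do those that make it meet the second. These planes are distinct, because the first two lines are skew. So $x$ lies in a fixed countable union of lines. It follows that, for almost every $e\in\Omega_i$, there is no $t$ at which $y_{01}$ and $y_{11}$ both vanish.

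Fix such an $e$. By varying $t$ we can put the crossing of $A_0$ and $B_1+x$ at any vertex of $B_1+x$, so $y_{01}$ takes both signs. The curve $t\mapsto(y_{01},y_{11})$ avoids the origin, so it cannot stay in the union of the closed first and third quadrants. Thus the set of $t$ with $y_{01}y_{11}<0$ is non-empty. It is also open and $2d_i$-periodic.

The strips $\Omega_0$ and $\Omega_1$ are parallel to $\kappa_0$ and $\kappa_1$, so they overlap in a non-empty open set. Choose $e$ that works for both values of $i$. As $d_0/d_1$ is irrational, the two periodic open sets of values of $t$ intersect. We obtain a non-empty open set of $x$ for which both linking numbers are non-zero. Finally, the translations for which $A^i$ meets $B^i+x$ form a null set.
\end{proof}

\subsection{The two maps}

We prove Proposition \ref{prop:exist} by first finding affine maps, for which the formulas are simple, and then perturbing them to similarities.

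\begin{proof}[Proof of Proposition \ref{prop:exist}]
Fix $d$ as in Lemma \ref{lem:towers}. Let $x=(t,e)$ be a fixed vector, to be chosen in Step 2, and let $\rho>0$ be small. Put
\[z_*=1-\rho\left(\tfrac12+\tfrac1g+d\right)+\rho^2t,\qquad \zeta_*=4d+\rho(e-4t),\]
\[\Lambda=1-\rho z_*,\qquad\lambda=\Lambda^{1/g},\qquad \mu=\frac{\bar\zeta_*-(1+\Lambda)/\rho}{z_*}.\]
Then $\lambda=1-\rho/g+O(\rho^2)$ and $\rho\mu=-2+O(\rho)$. Define
\begin{gather*}
f(z,\zeta)=(\lambda z,\lambda\omega\zeta),\qquad h(z,\zeta)=\big(1-\rho z,\,1+\rho(\mu z-\bar\zeta)\big),\\
C=\{(z,\zeta): z<1+\rho/(2g),\ |\zeta|<2(z+\rho^2)\}.
\end{gather*}
For small $\rho$ we have $f(\ol C)\cup h(\ol C)\subset C$. Using $\omega^g=-1$, a direct calculation gives
\[\sigma(z,\zeta)=(z_*+\Lambda z,\ \zeta_*+2\Lambda\bar\mu z-\Lambda\zeta).\]
All limits below are as $\rho\to0$.

\smallskip
\emph{Step 1: the first magnification.} Let $E(z,\zeta)=((z-1)/\rho,\zeta)$. For each $k\in\Z$, the set $Ef^kh(\ol C)$ converges to $S_k$ in the Hausdorff metric. Also $Ef^{g+1}(\ol C)$ lies below height $-1-1/(2g)+o(1)$. This gives the disjointness statements in (A1).

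On bounded sets, $E\sigma(\ol C)$ converges to the ray
\[Y=\left\{\zeta=-4\left(z+\tfrac12+\tfrac1g\right),\ z\geq-\tfrac12-\tfrac1g-d\right\}.\]
The formula for $\sigma$ shows that a point $(z,\zeta)\in\ol C$ with $\sigma(z,\zeta)\in\ol C$ has $z=O(\rho)$. Hence $E(\ol C\cap\sigma(\ol C))$ stays bounded, and the second half of (A4) holds.

The ray $Y$ lies in the plane of strand $0$. It meets the $z$-axis only at the midpoint $P_1$ of $S_1$. As its slope is $-4$, it meets strand $0$ only once, at the point $P_0\in S_0$ of height $-s_0$. So $Y$ meets no other edge. Note that $P_i$ is interior to $S_i$, at height $s_i$ below the top of $S_i$ and height $d_i$ above the endpoint of $Y$.

It follows that $\sigma(\ol C)$ misses $f^2(\Sigma)$ for small $\rho$. The first half of (A4) also holds, since $E\psi_i(\ol{C_j})$ shrinks to an endpoint of $S_i$. Finally, $E\sigma(\rho d,0)\to P_1$, so $\sigma(\rho d,0)\in C$ for small $\rho$. Thus $C$ meets $\sigma(C)$, which completes (A1).

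\smallskip
\emph{Step 2: the second magnification.} For $i=0,1$, let $E_i$ be the map $(E-P_i)/\rho$ followed by the shear $(z,\zeta)\mapsto(z,\zeta+4z)$. Take $x=0$ at first. Choose multiples $n_i,m_i$ of $2g$ such that
\[\lambda^{n_i}=s_i+O(\rho),\qquad\lambda^{m_i}=\rho d_i+O(\rho^2).\]
Then $f^{n_i}$ and $f^{m_i}$ are dilations. Consider the affine maps
\begin{equation}\label{eq:zoom}
E_i\,\psi_i\,f^{n_i}E^{-1}\qquad\text{and}\qquad E_i\,\sigma\, f^{m_i}E^{-1}.
\end{equation}
Before the shear is applied, their linear parts are
\[\lambda^{n_i+i}\big(-z,\ \omega^i(\rho\mu z-\bar\zeta)\big)\qquad\text{and}\qquad\frac{\Lambda\lambda^{m_i}}{\rho}\big(z,\ 2\rho\bar\mu z-\zeta\big).\]
So the linear parts of \eqref{eq:zoom} converge to the two maps in \eqref{eq:AB}. The translation parts are bounded, since $E\psi_i(\lambda^{n_i},0)$ and $E\sigma(\lambda^{m_i},0)$ both equal $P_i+O(\rho)$. From now on let $\rho\to0$ along a sequence for which all four maps \eqref{eq:zoom} converge. By Step 1, on bounded sets $E_i\psi_i(\Sigma)$ and $E_i\sigma(\Sigma)$ then converge to towers $A^i$ and $B^i$ as in Section \ref{sec:towers}. The images of the spines converge to the corresponding strands.

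Now replace $x=0$ by any fixed $x$, keeping $n_i$ and $m_i$ as they were. This changes $\lambda$ by $O(\rho^3)$ and $\mu$ by $O(\rho)$. It changes $\lambda^{n_i}$ by $O(\rho^2)$ and $\lambda^{m_i}$ by $O(\rho^3|\log\rho|)$. None of these changes affects the limits of \eqref{eq:zoom}. The only other change is in the constant term $(z_*,\zeta_*)$ of $\sigma$, and in the coordinates $E_i$ this is translation by $x$. So the limits become $A^i$ and $B^i+x$. We choose $x$ by Lemma \ref{lem:towers}.

In the coordinates $E_i$, the set $\ol{C_i}$ lies within bounded horizontal distance of a line of slope $\kappa_i$. The set $\ol C\cap\sigma(\ol C)$ lies within bounded distance of the $z$-axis, by the estimate $z=O(\rho)$ in Step 1. So $E_i(\ol{C_i}\cap\sigma(\ol C))$ stays bounded. Since $A^i$ and $B^i+x$ are disjoint, (A3) holds for small $\rho$.

\smallskip
\emph{Step 3: linking.} Work in the coordinates $E_i$. Fix a large $R$ such that the slab $|z|<R$ contains $\ol{C_i}\cap\sigma(\ol C)$. Take the images of spines $0$ and $1$ under $\psi_i$, truncate them to the slab, and close them up by horizontal segments. Call the result $\alpha'$. Define $\beta'$ in the same way using $\sigma$. By convexity, $\alpha'\subset C_i$ and $\beta'\subset\sigma(C)$. For small $\rho$,
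\[\lk(\alpha',\beta')=\pm\ell(A^i,B^i+x)\neq0.\]
Disjoint convex sets cannot contain linked loops, so $\sigma(C)$ meets $C_i$. This completes (A2).

Now apply $h^{-1}$ to a $0i$-loop and to a $g$-loop, chosen to follow the spines for their whole length. We obtain loops $\alpha\subset C_i\cup C_{i+g}$ and $\beta\subset\sigma(C)\cup\sigma^2(C)$ which agree with $\alpha'$ and $\beta'$ in the open slab. The difference $\alpha-\alpha'$ is the sum of a cycle in $C_i\cap\{z\geq R\}$ and a cycle in $(C_i\cap\{z\leq-R\})\cup C_{i+g}$. Both sets are contractible. Both miss $\beta$, because $\sigma(C)$ misses $C_{i+g}$ and $\sigma^2(C)$ misses $C$. So $\lk(\alpha,\beta)=\lk(\alpha',\beta)$.

Likewise, $\beta-\beta'$ is a sum of cycles in the contractible sets $\sigma(C)\cap\{z\leq-R\}$ and $(\sigma(C)\cap\{z\geq R\})\cup\sigma^2(C)$, which miss $C_i$. Hence $\lk(\alpha,\beta)=\lk(\alpha',\beta')\neq0$, and this is (A5). We now fix $\rho$ for which $(f,h,C)$ is admissible.

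\smallskip
\emph{Step 4: passing to similarities.} The map $f$ is already a sense-preserving similarity. Let $Q(z,\zeta)=(-z,-\bar\zeta)$, which is a rotation, and let $J(z,\zeta)=(\operatorname{Re}(\bar\mu\zeta),-\mu z)$, which is skew-symmetric. For $\epsilon>0$,
\[h_\epsilon=(1,\epsilon)+\rho\exp(\epsilon J)\,Q\]
is a sense-preserving similarity of ratio $\rho$. Let $D_\epsilon(z,\zeta)=(z,\epsilon\zeta)$. Expanding the exponential shows that $D_\epsilon^{-1}h_\epsilon D_\epsilon=h+O(\epsilon)$. So $(f,D_\epsilon^{-1}h_\epsilon D_\epsilon,C)$ is admissible for small $\epsilon$. Since $D_\epsilon$ commutes with $f$, the triple $(f,h_\epsilon,D_\epsilon(C))$ is admissible too.
\end{proof}

\section{Proving the genus is $g$}\label{sec:genus}

Let $(f,h,C)$ be given by Proposition \ref{prop:exist}, and let $X$ be the attractor of $\{f,h\}$. Then $X=\{0\}\cup\bigcup_k\psi_k(X)$, and the points $a_v$ form a dense subset of $X$.

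\subsection{A defining sequence}

\begin{lemma}\label{lem:upper}
$X$ is a Cantor set of genus at most $g$.
\end{lemma}

\begin{proof}
For $K>g$, let $\Sigma'=f^K(\ol C)\cup\bigcup_{k<K}\ol{C_k}$. By (A1), the intersection graph of these convex sets is a tree. As $K\to\infty$ the sets $\Sigma'$ decrease to $\Sigma$. So we may fix $K$ such that (A3) holds with $\Sigma'$ in place of $\Sigma$, and such that $\sigma(\ol C)$ misses $f^K(\ol C)$. Put
\[H=f^g(\Sigma')\cup\psi_0(\Sigma')\cup\dots\cup\psi_{g-1}(\Sigma')\subset\Sigma'.\]
Since $f(\Sigma')\subset\Sigma'$ and $\psi_g(\Sigma')\subset f^g(\Sigma')$, we have $f(H)\subset H$. Also $h(H)\subset\psi_0(\Sigma')\subset H$.

Next, $h(H)\subset\ol{C_0}$, so by (A1) the only part of $f(H)$ that $h(H)$ could meet is $\psi_g(\Sigma')=h\sigma(\Sigma')$. But $H$ misses $\sigma(\Sigma')$, by (A2), (A3) and the choice of $K$. So $f(H)\cap h(H)=\emptyset$. Hence $X\subset H$ is a Cantor set.

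The sets $\psi_k(\Sigma')$ with $k<g$ are pairwise disjoint. By (A1) and (A2), the only intersections between the convex pieces of $\psi_k(\Sigma')$ and those of $f^g(\Sigma')$ are those of $\psi_k(\ol{C_0})$ and $\psi_k(\ol{C_1})$ with $\ol{C_{k+g}}$. So the intersection graph of $H$ consists of $g+1$ trees, of which $g$ are each joined to the last by two edges. It has no triangles, and its first Betti number is $g$.

The $2^n$ images of $H$ under $n$-fold compositions of $f$ and $h$ are disjoint. Using Lemma \ref{lem:nerve}, enclose them in disjoint handlebodies of genus $g$ that lie in their $1/n$-neighborhoods and in the interior of the previous stage. This gives a defining sequence.
\end{proof}

\subsection{Paths that miss a surface}

Let $F$ be disjoint from $X$. For each $\delta>0$, only finitely many $T_v$ have diameter greater than $\delta$. Since $T_v$ meets $X$, only finitely many $T_v$ meet $F$. By concatenating finitely many paths and then following the spine, we obtain the following.

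\begin{itemize}
\item[$(*)$] Let $P\subset F$, and suppose that for each $j\geq0$ some $(v(k+jg),0)$-path misses $P$. Then there is a path from $a_v$ to $a_{vk}$ that misses $P$, starts out along the image of a spine under $\psi_v$, and lies in $\{a_v\}\cup T_{vk}$.
\end{itemize}

\begin{lemma}\label{lem:planar}
If $P$ is a planar union of components of $F\cap W_{v,i}$, then some $(v,i)$-path misses $P$.
\end{lemma}

\begin{proof}
Call a pair $(w,j)$ \emph{bad} if $W_{w,j}\subset W_{v,i}$ and every $(w,j)$-path meets $P$. There are finitely many bad pairs. Suppose there is one. Choose it with $w$ as long as possible and, subject to this, with the last letter of $w$ as large as possible.

The sets $W_{w^+,j'}$, and the sets $W_{wk,j'}$ with $k\equiv j\pmod g$, are contained in $W_{w,j}$. By maximality, none of these pairs is bad. So $W_{w,j}\setminus P$ contains a $wj$-loop and a $w^+$-loop. By (A5) and Lemma \ref{lem:link}, they lie in the same component of $W_{w,j}\setminus P$. Thus $a_{wj}$ can be joined to $a_{w^+}$ in $W_{w,j}\setminus P$. Preceding this path by the one from $(*)$ gives a $(w,j)$-path that misses $P$, a contradiction.
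\end{proof}

Say that a word $v$ \emph{lies on} the side of $F$ that contains $a_v$. A non-empty word $v$ is \emph{cut} if $v$ and $v^+$ lie on opposite sides. Only finitely many words are cut. Lemma \ref{lem:planar} shows that
\begin{equation}\label{eq:cut}
\text{if $v$ is cut, then neither $F\cap W_{v,0}$ nor $F\cap W_{v,1}$ is planar.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:g}]
Let $F$ bound a handlebody around $0$, miss $X$, and be small enough to leave $a_0,\dots,a_{g-1}$ outside. Since $a_k\to0$, for each $i<g$ some one-letter word $k\equiv i\pmod g$ is cut. By \eqref{eq:cut}, $F\cap T_i$ is not planar. The sets $T_0,\dots,T_{g-1}$ are disjoint, so $F$ has genus at least $g$. Hence the local genus at $0$ is at least $g$. By Lemma \ref{lem:upper}, this local genus and the genus of $X$ both equal $g$.
\end{proof}

\subsection{Tori}

\begin{corollary}\label{cor:uncut}
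If $F$ has genus at most $1$ and $v$ is not cut, then for each $i\in\{0,1\}$ some $(v,i)$-path misses $F$. In particular, some $v$-loop misses $F$.
\end{corollary}

\begin{proof}
Consider the components of $F\cap W_{v,i}$ that separate $a_{v^+}$, in $W_{v,i}$, from the part of the spine near $a_v$. By Lemma \ref{lem:planar} none of them is planar, so there is at most one. If there were one, a $(v,i)$-path in general position would cross it an odd number of times and would cross every other component an even number of times. Then $v$ would be cut. So there is none, and the claim follows.
\end{proof}

For the rest of this section $g=2$. The next lemma is the main step. Roughly, a torus that cuts off part of a chain has to cut in two places, and one handle cannot serve for both.

\begin{lemma}\label{lem:torus}
If $F$ has genus at most $1$, then every cut word has length $1$.
\end{lemma}

\begin{proof}
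Suppose not. Choose a cut word $v=uk$ of maximal length, so that $u$ is non-empty, and with $k$ maximal for this $u$. By \eqref{eq:cut}, $F$ is a torus. Let $U$ be the side on which $v$ lies and $V$ the other side. Since $a_{wj}\to a_w$ as $j\to\infty$, maximality has two consequences. First, $u$ lies on $V$, as does $v^+$. Second, if $w$ is at least as long as $v$, then each $wj$ is uncut and lies on the same side as $w$. By Corollary \ref{cor:uncut}, there are a $v^+$-loop $\beta\subset V$ and $vi$-loops $\alpha_i\subset U$ for $i=0,1$.

\smallskip
\emph{Step 1: there is a $u^+$-loop in $V$.} Intersect $F$ with a $2$-chain in $T_{v^+}$ bounded by $\beta$. This gives a cycle $b\subset F\cap T_{v^+}$ with $\lk(b,\alpha_0)=\pm\lk(\beta,\alpha_0)\neq0$. So $b$ is non-zero in $H_1(F;\mathbb Q)$. On a torus, all cycles disjoint from $b$ are rational multiples of $b$. Therefore $F\cap W$ is planar for every open set $W$ disjoint from $T_{v^+}$.

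Let $i\in\{0,1\}$ have the opposite parity to $k$. The last letter of $v^+$ is at least $2$, so (A1) and (A2) show that $W_{u,i}=T_{ui}\cup T_{u^+}$ is disjoint from $T_{v^+}$. It contains $W_{u^+,0}$. By \eqref{eq:cut}, neither $u$ nor $u^+$ is cut. So $u^+$ lies on $V$, and Corollary \ref{cor:uncut} gives a $u^+$-loop in $V$.

\smallskip
\emph{Step 2: a second loop in $V$.} Let $j\leq k$ be the least non-negative integer of the same parity as $k$ such that $uj,u(j+2),\dots,uk$ all lie on $U$. Put $w=uj$. We define a loop $\gamma\subset V$ and a contractible open set $Z\supset\gamma$ as follows.
\begin{itemize}
\item If $j\in\{0,1\}$, let $\gamma$ be the loop from Step 1 and let $Z=T_{u^+}$.
\item If $j\geq2$, the word $w^-=u(j-2)$ lies on $V$. Let $\gamma$ be a $w^-0$-loop in $V$ and let $Z=C_{w^-}$.
\end{itemize}
In both cases $\gamma$ misses $L_w$, and by (A5) it has non-zero linking number with every $w$-loop. Also $Z\cap T_{v^+}=\emptyset$, by (A1) and (A2).

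After a small perturbation, $\beta$ and $\gamma$ are knots in $V$. They bound Seifert surfaces in $T_{v^+}$ and $Z$ respectively, and we may assume that these miss $a_v$. The two surfaces are disjoint. Recording in order the signed crossings of a loop with them defines a homomorphism
\[\Phi:\pi_1\big(\R^3\setminus(\beta\cup\gamma),a_v\big)\to\langle\mathsf b,\mathsf c\rangle\]
to the free group of rank two. The exponent sums of $\mathsf b$ and $\mathsf c$ are the linking numbers with $\beta$ and $\gamma$. The image of $\pi_1(U)$ is a free group, and $U$ has first Betti number $1$. So \emph{this image is cyclic}. We contradict this in each of two cases.

\smallskip
\emph{Step 3: the case $w\neq v$.} Here $w$ is not cut, so there is a $w$-loop $\delta\subset U$, and $\lk(\delta,\gamma)\neq0$. By (A1) and (A2), $Z$ misses $C_v\supset\alpha_0$. So $\lk(\alpha_0,\gamma)=0$, while $\lk(\alpha_0,\beta)\neq0$. The images of $\delta$ and $\alpha_0$ in the abelianization $\Z^2$ are linearly independent, a contradiction.

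\smallskip
\emph{Step 4: the case $w=v$.} By (A4), $Z$ misses $C_{v0},\dots,C_{v3}$. For $i=0,1$, Corollary \ref{cor:uncut} and $(*)$ give a path $p_i\subset U$ from $a_v$ to $a_{v(i+2)}$ in $\{a_v\}\cup T_{v(i+2)}$. By (A1) and (A2) it misses $T_{v^+}$, so its crossings spell a power $\mathsf c^{e_i}$.

The loop $\alpha_i$ passes through $a_{v(i+2)}$. Keeping this point fixed, it is homotopic in $L_{vi}$ to a loop in $C_{vi}\cup C_{v(i+2)}$. The set $L_{vi}\subset L_v$ misses $\beta$ and $\gamma$, and the new loop misses $Z$. Hence the loops $p_i\alpha_ip_i^{-1}\subset U$ satisfy
\[\Phi(p_i\alpha_ip_i^{-1})=\mathsf c^{e_i}\,\mathsf b^{r_i}\,\mathsf c^{-e_i},\qquad r_i=\lk(\alpha_i,\beta)\neq0.\]

Extend $p_i$ to a $(v,i)$-path by a path in $C_{v(i+2)}\cup C_{vi}\cup C_{v^+}$. The extension misses $Z$. So the resulting $v$-loop has linking number $e_0-e_1$ with $\gamma$, and thus $e_0\neq e_1$. It follows that the two elements displayed above do not commute, again a contradiction.
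\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
By Lemma \ref{lem:upper}, the genus and all local genera are at most $2$. We showed in the proof of Theorem \ref{thm:g} that the local genus at $0$ is $2$. Any other point $x\in X$ belongs to some $\psi_k(X)$.

Suppose that $x$ lies in a ball or solid torus $M$ whose boundary $F$ misses $X$. By Lemma \ref{lem:torus}, for every non-empty word $w$, each $wj$ lies on the same side of $F$ as $w$. So all words beginning with $k$ lie on the same side. The corresponding points are dense in $\psi_k(X)$, and therefore $\psi_k(X)\subset M$. Thus $M$ cannot be arbitrarily small, and the local genus at $x$ is $2$.
\end{proof}

\section{Prescribing the local genera}\label{sec:sets}

\subsection{Chains of ladders}

Let $S=\{g_1<\dots<g_r\}$. In the plane $\R^2\times\{0\}$, consider the ladders
\[\Gamma_l=\big(\{0,1\}\times[c_l,c_l+g_l]\big)\cup\big([0,1]\times\{c_l,c_l+1,\dots,c_l+g_l\}\big),\]
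where the $c_l$ are integers with $c_{l+1}\geq c_l+g_l+2$. Let $N_l\subset\R^3$ be the closed $\frac1{100}$-neighborhood of $\Gamma_l$ in the supremum norm. It is a handlebody of genus $g_l$. Put $\Gamma=\bigcup\Gamma_l$ and $N=\bigcup N_l$.

Replace the edges $[i,i+1]\times\{j\}$ and $\{i\}\times[j,j+1]$ of the square lattice by the respective segments
\[[i-\tfrac14,i+\tfrac54]\times\{j+\tfrac{(-1)^i}8\}\qquad\text{and}\qquad\{i+\tfrac{(-1)^j}8\}\times[j-\tfrac14,j+\tfrac54].\]
Call two edges \emph{adjacent} if they are perpendicular and share a vertex. The segments of adjacent edges cross, at distance at least $1/8$ from their endpoints. Any other two segments are at least $1/8$ apart.

Over each segment, stand a copy of $\Gamma$ scaled by $3/2$, so that each rung projects onto the segment. Put the rung $[0,1]\times\{c\}$ at height $3c/2$ for segments of the first kind, and at height $3c/2+3/4$ for segments of the second kind. The copies are at least $1/8$ apart, so the corresponding copies of $N$ are disjoint. Over adjacent edges, the rungs of the two copies of $\Gamma_l$ alternate in height. The linking matrix of their $g_l$ squares is therefore triangular, with diagonal entries $\pm1$.

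Scale this whole arrangement by $\epsilon=1/n$, with $n$ large. Keep only those edges $a$ of the scaled lattice that lie in the closed $\epsilon$-neighborhood of $\Gamma$ in the supremum norm. We call them \emph{letters}, and say that $a$ has \emph{type} $t(a)=l$ if it is near $\Gamma_l$. Let $\varphi_a$ be a contracting similarity taking $N$ to the copy over $a$. For large $n$ the following hold.

\begin{enumerate}[(i)]
\item The sets $\varphi_a(N)$ are disjoint. For adjacent letters $a,b$ of type $l$, there is an open convex set $Q_{ab}\subset\interior N_l$ of diameter $O(\epsilon)$ that contains $\varphi_a(N)\cup\varphi_b(N)$.
\item Any two letters of type $l$ are joined by a chain of adjacent letters. Each square of $\Gamma_l$ is followed, to within $O(\epsilon)$, by a closed chain of adjacent letters.
\end{enumerate}

The attractor $X$ of the maps $\varphi_a$ is a strongly separated Cantor set. For a string $w=a_1\cdots a_m$ of letters, write $\varphi_w=\varphi_{a_1}\cdots\varphi_{a_m}$. Each $x\in X$ has a unique address $a_1a_2\cdots$ such that $x\in\varphi_{a_1\cdots a_m}(N)$ for all $m$.

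\subsection{Computing the local genus}

\begin{lemma}\label{lem:liminf}
The local genus of $X$ at the point $x$ with address $a_1a_2\cdots$ is $g=\liminf_m g_{t(a_m)}$.
\end{lemma}

\begin{proof}
The sets $\bigcup_{|w|=m}\varphi_w(N)$ form a defining sequence, and the component containing $x$ has genus $g_{t(a_{m+1})}$. Passing to a subsequence shows that the local genus is at most $g$.

For the lower bound, assume $g\geq1$. Call an index $l$, and the letters of type $l$, \emph{large} if $g_l\geq g$. Let $Y\subset X$ be the attractor of the $\varphi_a$ with $a$ large, and put $Y_l=Y\cap N_l$. Let $F$ have genus less than $g$ and miss $X$. We claim that, for every string $w$ and every large $l$:
\begin{enumerate}[(a)]
\item for each large $l'$, the set $\bigcup_{t(a)=l}\varphi_{wa}(Y_{l'})$ lies in one component of $\varphi_w(\interior N_l)\setminus F$;
\item every component of $\varphi_w(\interior N_l)\setminus F$ that meets $\varphi_w(Y_l)$ carries all of $H_1(\varphi_w(N_l))$.
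\end{enumerate}
Both statements hold when $w$ is long, because then $\varphi_w(N)$ misses $F$. We argue by downward induction on the length of $w$.

Let $a,b$ be adjacent letters of type $l$. Take any point of $\varphi_{wa}(Y_{l'})$ and any point of $\varphi_{wb}(Y_{l'})$. By (b) for $wa$ and $wb$, their components in $\varphi_{wa}(\interior N_{l'})\setminus F$ and $\varphi_{wb}(\interior N_{l'})\setminus F$ each contain $g_{l'}$ loops, with non-singular linking matrix. Since $g_{l'}$ exceeds the genus of $F$, Lemma \ref{lem:link} shows that the two points can be joined in $\varphi_w(Q_{ab})\setminus F$. By (ii), this gives (a).

Concatenate such paths along the closed chains in (ii). After applying $\varphi_w^{-1}$, the resulting loops follow the squares of $\Gamma_l$ to within $O(\epsilon)$, so they generate $H_1(N_l)$. Every point of $\varphi_w(Y_l)$ lies in one of the sets in (a), so (b) follows. This proves the claim.

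Now choose $m$ such that all letters after $a_m$ in the address of $x$ are large. Then $x$ lies in the set in (a) with $w=a_1\cdots a_m$, $l=t(a_{m+1})$ and $l'=t(a_{m+2})$. This set has positive diameter, does not depend on $F$, and lies on one side of $F$. So $x$ does not lie in arbitrarily small handlebodies of genus less than $g$ whose boundaries miss $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sets}]
By Lemma \ref{lem:liminf}, every local genus of the set $X$ above belongs to $S$. Constant addresses show that every element of $S$ occurs.

Conversely, let $X$ be any strongly separated self-similar Cantor set, generated by maps $\varphi_a$. For small $\delta>0$, the $\delta$-neighborhood $G$ of $X$ has pairwise disjoint images $\varphi_a(G)\subset G$. Choose a stage $M\subset G$ of some defining sequence for $X$. For each $m$, the set $\bigcup_{|w|=m}\varphi_w(M)$ is a disjoint union of handlebodies with $X$ in its interior, and these sets shrink to $X$. A subsequence of them is therefore a defining sequence. So every local genus of $X$ is at most the largest genus of a component of $M$.
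\end{proof}

\end{document}
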